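\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Td}{\mathcal{T}^{\ge d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{The exact regularity threshold in the functional Breuer--Major theorem with Poisson noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
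Let $(X_j)$ be a Poisson moving average whose kernel is $O(|x|^{-\alpha})$. Kong and Wang proved a functional Breuer--Major theorem for $\phi(X_j)$ when $\phi$ has H\"older exponent larger than $q=1/(2\alpha-1)$, and showed that it can fail at the exponent $q$. We give a necessary and sufficient condition on a modulus of smoothness for the theorem to hold for all such kernels and all $\phi$ with that modulus. The threshold is doubly logarithmic and depends on the chaos rank $d$: the modulus $t^q(\log\log\frac1t)^{-a}$ suffices exactly when $a>1$ if $d=1$, and exactly when $a>\frac12$ if $d\ge2$. At the exponent $q$ we find the largest possible growth of the variance, and we prove that a diverging normalised variance still gives a Brownian limit after rescaling. We also show that every compactly supported continuous function with less than the critical regularity fails for some kernel.
\end{abstract}

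\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The Breuer--Major theorem with Gaussian and Poisson noise}

Given a stationary sequence $(X_j)$ and a function $\phi:\RR\to\RR$, put
\begin{equation}\label{e:process}
 Y_n(t)=\frac1{\sqrt n}\sum_{j=0}^{[nt]-1}\phi(X_j),\qquad t\in[0,1].
\end{equation}
When the sequence is built from a Gaussian or a Poisson noise, let $\Td$ be the orthogonal projection that removes the chaoses of order less than $d$. Breuer and Major \cite{BM} considered standard Gaussian sequences with $\sum_j|\E X_0X_j|^d<\infty$. They proved that $\Td Y_n$ converges to a multiple of Brownian motion, in finite-dimensional distributions, whenever $\phi(X_0)\in L^2$. Nourdin and Nualart \cite{NN} obtained convergence in $\mathbf D([0,1])$ when $\phi(X_0)\in L^p$ for some $p>2$. After the partial result of Mansanarez, Poly and Zheng \cite{MPZ}, the extra moment was removed by Milesis and Zheng \cite{MZ} and by Ben Hariz \cite{BH}. So in the Gaussian case the optimal hypothesis on $\phi$ is known, and it involves no regularity.

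For non-Gaussian moving averages, limit theorems usually ask for some smoothness of $\phi$ or of the law of the noise. See \cite{HH,Wu} for linear processes and \cite[Section~8]{LPS} for Poisson shot noise. The closest result to ours is that of Kong and Wang \cite{KW}. They consider Poisson moving averages with a kernel of order $O(|x|^{-\alpha})$, where $\alpha>\frac12+\frac1{2d}$. They prove the functional limit theorem for $\phi$ in a polynomially weighted H\"older class of any exponent $\gamma>q=\frac1{2\alpha-1}$. They also construct a kernel and a function of exponent $q$ for which $\Td Y_n(1)$ is not tight.

This identifies the critical exponent, but not the condition that separates convergence from divergence. The block estimate \cite[Lemma~3.3]{KW} suggests a Dini condition, that is, summability over all dyadic frequencies of $\phi$. We show that the true condition is much weaker: only one frequency from each range $[2^{2^i},2^{2^{i+1}}]$ has to be counted. The proof has two steps.

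The first step is a variance bound. A high frequency of $\phi$ produces long correlations only if the kernel has enough mass at a corresponding distance from the origin. That same mass adds an almost Gaussian term to $X_0$, which averages out a long stretch of higher frequencies. Hence the frequencies that matter are very sparse. When $d\ge2$, their contributions are also almost orthogonal.

The second step is an approximation of the partial sums by sums of independent blocks, in $L^p$ for some $p>2$. It holds at the critical exponent, whether or not the normalised variance is bounded. It gives tightness and the Brownian limit together.

We take three ideas from \cite{KW}: the counting argument in Lemma~\ref{lem:count}, interpolation between moments of frequency blocks, and the lattice construction that we adapt in Section~\ref{sec:example}. The dyadic moment recursion in Section~\ref{sec:tight} follows a classical method for mixing sequences \cite{Ibr}.

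\subsection{Main result}

Throughout, we fix $d\in\NN^+$ and $\alpha>\frac12+\frac1{2d}$, and we write
\[
 q=\frac1{2\alpha-1}\in(0,d),\qquad r=\min\{d,2\}.
\]
Let $\eta$ be a Poisson point process on $\RR$ with Lebesgue intensity, and let $I_1$ be the compensated integral with respect to $\eta$. By a \emph{kernel} we mean a real Borel function $\psi$ such that, for some $C_\psi$,
\begin{equation}\label{as:psi}
 |\psi(x)|\le C_\psi(1+|x|)^{-\alpha},\qquad x\in\RR.
\end{equation}
Set $\psi_j=\psi(\cdot-j)$ and $X_j=I_1(\psi_j)$. Define $Y_n$ by \eqref{e:process}, and let
\[
 Z_n(t)=Y_n(t)+\frac{nt-[nt]}{\sqrt n}\,\phi(X_{[nt]}),\qquad \mu_n^2=\E|\Td Y_n(1)|^2 .
\]
The letter $B$ denotes a standard Brownian motion on $[0,1]$.

\begin{defn}
Fix $M\ge0$. Put $\|g\|_M=\sup_xe^{-M|x|}|g(x)|$ and $\nabla_hg=g(\cdot+h)-g$. For a continuous $\phi:\RR\to\RR$ with $\|\phi\|_M<\infty$, let
\[
 \omega_\phi(t)=\sup_{|h|\le t}\|\nabla_h^d\phi\|_M,\qquad 0<t\le1 .
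\]
A \emph{modulus} is a nondecreasing function $\omega:(0,1]\to(0,\infty)$ such that $t^{-d}\omega(t)$ is nonincreasing. If $\omega$ is a modulus or $\omega=\omega_\phi$, set
\[
 \Lambda_i(\omega)=\sup\bigl\{t^{-q}\omega(t):\ 2^{-2^{i+1}}\le t\le2^{-2^i}\bigr\},\qquad i\ge0 .
\]
\end{defn}

From now on $\phi$ is continuous and $\|\phi\|_M<\infty$.

\begin{thm}\label{thm:main}
Let $\psi$ be a kernel, and suppose that
\begin{equation}\label{as:phi}
 \sum_{i\ge0}\Lambda_i(\omega_\phi)^r<\infty .
\end{equation}
Then the series
\[
 \mu^2=\sum_{j\in\ZZ}\E\bigl[\Td\phi(X_0)\,\Td\phi(X_j)\bigr]
\]
converges absolutely. Moreover, $\Td Y_n$ converges in law to $\mu B$ in $\mathbf D([0,1])$, and $\Td Z_n$ converges in law to $\mu B$ in $\mathbf C([0,1])$.
\end{thm}

\begin{proof}
Corollary~\ref{cor:variance} gives the absolute convergence and $\mu_n\to\mu$. Since \eqref{as:phi} implies $\omega_\phi(t)=o(t^q)$, Theorem~\ref{thm:convergence}(b) applies.
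\end{proof}

No weaker condition on the modulus is enough.

\begin{thm}\label{thm:sharp}
Let $\omega$ be a modulus with $\sum_i\Lambda_i(\omega)^r=\infty$. Then there are a kernel $\psi$ and a bounded continuous $\phi$, with $\omega_\phi\lesssim\omega$ for $M=0$, such that $(\Td Y_n(1))_{n\ge1}$ is not tight.
\end{thm}

Thus the functional limit theorem holds for all kernels and all $\phi$ with $\omega_\phi\lesssim\omega$ \emph{if and only if} $\sum_i\Lambda_i(\omega)^r<\infty$. For example, suppose that
\[
 \omega(t)\asymp t^q\bigl(\log\log\tfrac1t\bigr)^{-a}\qquad(t\to0),
\]
with $a\ge0$. Then $\Lambda_i(\omega)\asymp i^{-a}$, so the condition is $a>1$ for $d=1$ and $a>\frac12$ for $d\ge2$. The hypothesis of \cite[Theorems~1.2 and~1.3]{KW} implies $\omega_\phi(t)=O(t^{\gamma'})$ for some $\gamma'>q$, with any $M>0$. Theorem~\ref{thm:main} therefore contains those results, and it also allows exponential growth of $\phi$.

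The next theorem covers the whole critical class. It shows in particular that the counterexample of \cite{KW} fails only through its normalisation.

\begin{thm}\label{thm:critical}
Let $\psi$ be a kernel, and suppose that $\omega_\phi(t)=O(t^q)$.
\begin{enumerate}
\item[(i)] We have $\mu_n=O((\log\log n)^{1/r})$. For some $\psi$ and some bounded $\phi$ in this class, $\mu_n\asymp(\log\log n)^{1/r}$ as $n\to\infty$.
\item[(ii)] Along any sequence on which $\mu_n\to\infty$, the process $\mu_n^{-1}\Td Y_n$ converges in law to $B$ in $\mathbf D([0,1])$. The family $(\Td Y_n)_{n\ge1}$ is tight if and only if $\sup_n\mu_n<\infty$.
\item[(iii)] If $\omega_\phi(t)=o(t^q)$, then $\Td Y_n$ converges in law to $\mu B$ along any sequence on which $\mu_n\to\mu<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) follows from Corollary~\ref{cor:variance} and the example in Section~\ref{sec:example}. Parts (ii) and (iii) follow from Proposition~\ref{prop:max} and Theorem~\ref{thm:convergence}.
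\end{proof}

Theorem~\ref{thm:sharp}, like \cite[Proposition~1.4]{KW}, produces one bad function in a class. Below the critical regularity, every compactly supported function is bad.

\begin{thm}\label{thm:individual}
Let $\phi$ be continuous with compact support. If $(\Td Y_n(1))_{n\ge1}$ is tight for every kernel, then $\omega_\phi(t)=O(t^q)$.
\end{thm}

For instance, let $\phi(x)=|x|^\gamma$, where $0<\gamma<q$ and $\gamma$ is not an even integer. Then tightness fails for some kernel. To see this, split $\phi$ with a smooth cutoff, apply Theorem~\ref{thm:main} to the part away from $0$, and apply Theorem~\ref{thm:individual} to the rest.

\begin{rmk}
The range of $\alpha$ cannot be enlarged. If $\frac12<\alpha\le\frac12+\frac1{2d}$, $\psi(x)=(1+|x|)^{-\alpha}$ and $\phi(x)=x^d$, then the covariances equal $d!\langle\psi,\psi_j\rangle^d\gtrsim(1+|j|)^{-1}$, so $\mu_n\to\infty$. Our criterion is exact for classes defined by a modulus. We do not decide which individual functions with $\omega_\phi(t)=O(t^q)$ that violate \eqref{as:phi} are good for every kernel. For these functions, Theorem~\ref{thm:critical} reduces tightness to the boundedness of $\mu_n$.
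\end{rmk}

\subsection*{Notations}

We write $A\lesssim A'$ if $A\le CA'$, and $A\asymp A'$ if this holds in both directions. The constant may depend on $d,\alpha,C_\psi,M$ and $\phi$, but not on running indices. The exponent $\eps>0$ depends only on $d$ and $\alpha$, and may decrease from line to line. For random variables, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. We put
\[
 \beta=\alpha-\tfrac12=\tfrac1{2q},\qquad \kappa=\beta-\tfrac1{2d}>0,\qquad t_k=2^{-\beta k},\qquad V_k=[-2^k,2^k]
\]
for real $k\ge0$. Note that $t_k^{-q}=2^{k/2}$, and that $\|\psi\1_{V_k^c}\|_{L^2}\lesssim t_k$ by \eqref{as:psi}.

\subsection*{Organisation of this article}

Section~\ref{sec:prelim} sets up the chaos expansion and a decomposition of $\phi$ into frequency blocks. Section~\ref{sec:var} contains the variance bound. Section~\ref{sec:conv} proves tightness and convergence. Theorems~\ref{thm:sharp} and~\ref{thm:individual} are proved in Section~\ref{sec:sharp}.

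\section{Preliminaries}\label{sec:prelim}

\subsection{Chaos expansion for the Poisson point process}

Let $\Gamma$ be the set of finite subsets of $\RR$, with the measure $\lambda$ given by
\[
 \int_\Gamma f\,d\lambda=f(\varnothing)+\sum_{k\ge1}\frac1{k!}\int_{\RR^k}f(\{x_1,\dots,x_k\})\,d\vec x .
\]
For a square integrable $G=f(\eta)$, let $D_xG=f(\eta+\delta_x)-f(\eta)$. For $\xi=\{x_1,\dots,x_k\}$, let $D_\xi=D_{x_1}\cdots D_{x_k}$ and $\widehat G(\xi)=\E D_\xi G$. By \cite[Theorems~18.6 and~18.10]{LP}, the map $G\mapsto\widehat G$ is an isometry from the square integrable functionals of $\eta$ onto $L^2(\Gamma,\lambda)$. It sends the $k$-th chaos to the functions supported on $\{|\xi|=k\}$.

For measurable $\mathcal A\subset\Gamma$, let $G[\mathcal A]$ be the random variable with transform $\widehat G\1_{\mathcal A}$. The maps $G\mapsto G[\mathcal A]$ are commuting orthogonal projections. In particular,
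\[
 \Td G=G[\,|\xi|\ge d\,],\qquad \Pi_AG:=\E\bigl[G\,\big|\,\eta|_A\bigr]=G[\,\xi\subset A\,]
\]
for Borel $A\subset\RR$. The last identity holds because a functional depends only on $\eta|_A$ exactly when its transform is supported on $\{\xi\subset A\}$.

Let $U$ be the shift operator, so that $U^jg(X_0)=g(X_j)$ and $\widehat{U^jG}(\xi)=\widehat G(\xi-j)$. It is an isometry of every $L^p(\Omega)$.

For bounded real $f\in L^2(\RR)$ and $z\in\mathbb C$, we have
\begin{equation}\label{e:laplace}
 \E e^{zI_1(f)}=\exp\int_\RR(e^{zf}-1-zf)\,dx .
\end{equation}
Hence $I_1(\psi\1_A)$ has exponential moments of every order, bounded uniformly in $A$.

\begin{lem}\label{lem:poincare}
Let $m\ge1$, and let $g\in C^m(\RR)$ satisfy $\|g\|_M+\|g^{(m)}\|_M<\infty$. For every Borel set $A$ and every $j\in\ZZ$,
\[
 \bigl\|g(X_j)[\,|\xi\cap A|\ge m\,]\bigr\|_2\lesssim\|g^{(m)}\|_M\,\|\psi_j\1_A\|_{L^2}^m .
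\]
\end{lem}

\begin{proof}
Put $G=g(X_j)$. The square of the left side is at most
\[
 \int_\Gamma\binom{|\xi\cap A|}{m}|\widehat G(\xi)|^2\,d\lambda
 =\frac1{m!}\int_{A^m}\|D_{x_1}\cdots D_{x_m}G\|_2^2\,d\vec x,
\]
where we applied the isometry to $D_{x_1}\cdots D_{x_m}G$. This variable equals
$\nabla_{\psi_j(x_1)}\cdots\nabla_{\psi_j(x_m)}g(X_j)$. As $\psi$ is bounded, its absolute value is $\lesssim\|g^{(m)}\|_Me^{M|X_j|}\prod_i|\psi_j(x_i)|$.
\end{proof}

We also use a theorem of Bourgain \cite{Bou}; see Kwapie\'n \cite{Kwa} for another proof. Consider finitely many independent random elements of standard Borel spaces, and let $E_i$ denote integration over the $i$-th one. For $1<p<\infty$, the Hoeffding projection
\[
 \sum_{|S|=k}\ \prod_{i\in S}(1-E_i)\prod_{i\notin S}E_i
\]
is bounded on $L^p$ by a constant depending only on $k$ and $p$. The theorem is usually stated for identically distributed coordinates. The general case follows by writing each coordinate as a function of a uniform variable.

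\begin{lem}\label{lem:L4}
For every $G=f(\eta)\in L^4(\Omega)$, we have $\|\Td G\|_4\lesssim\|G\|_4$.
\end{lem}

\begin{proof}
Partition $\RR$ into the dyadic intervals of length $2^{-n}$ in $[-n,n)$ and the complement of $[-n,n)$. The restrictions of $\eta$ to these cells are independent, and integration over the cell $C$ is the operator $\Pi_{C^c}$. So the sum of the Hoeffding projections of orders less than $d$ maps $G$ to
\[
 G_n=G[\,\xi\text{ meets fewer than $d$ cells}\,].
\]
Bourgain's theorem gives $\|G_n\|_4\lesssim\|G\|_4$. Each fixed $\xi$ meets exactly $|\xi|$ cells when $n$ is large. Therefore $G_n\to G-\Td G$ in $L^2(\Omega)$, and Fatou's lemma finishes the proof.
\end{proof}

\subsection{Decomposition of the nonlinearity}

In the rest of this section, and in Sections~\ref{sec:var} and~\ref{sec:conv}, we assume that $\omega_\phi(t)=O(t^q)$. Since $\phi$ may grow exponentially, we use compactly supported mollifiers.

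Whitney's theorem \cite{Whi} states that, on a compact interval $J$, a continuous function $\phi$ differs from some polynomial of degree less than $d$ by at most
\[
 C_d\sup\{|\nabla_h^d\phi(y)|:\ y,y+dh\in J\}.
\]
Write $\chi_t=t^{-1}\chi(\cdot/t)$. If $\chi\in C_c^\infty(-\frac12,\frac12)$ is orthogonal to all polynomials of degree less than $d$, it follows that
\begin{equation}\label{e:whitney}
 \|\chi_t*\phi\|_M\lesssim\omega_\phi(t),\qquad0<t\le1 .
\end{equation}

Fix $\varrho\in C_c^\infty(-\frac12,\frac12)$ with integral $1$ and vanishing moments of orders $1,\dots,d$. Define
\begin{align*}
 \phi_0&=\varrho*\phi,& a_0&=\|\phi\|_M,\\
 \phi_\ell&=(\varrho_{t_\ell}-\varrho_{t_{\ell-1}})*\phi,& a_\ell&=\omega_\phi(t_{\ell-1})\qquad(\ell\ge1).
\end{align*}
Then $\phi=\sum_{\ell\ge0}\phi_\ell$. The function $\chi=\varrho_{2^{-\beta}}-\varrho$ has vanishing moments of orders $0,\dots,d$. So \eqref{e:whitney} applies to $\chi$, to its derivatives and to its compactly supported primitive. For each fixed $m\ge0$, this gives
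\begin{equation}\label{e:blocks}
 \|\phi_\ell^{(m)}\|_M\lesssim a_\ell t_\ell^{-m}\quad(\ell\ge0),\qquad
 \phi_\ell=g_\ell'\ \text{ with }\ \|g_\ell\|_M\lesssim a_\ell t_\ell\quad(\ell\ge1).
\end{equation}

Put
\[
 b_\ell=2^{\ell/2}a_\ell,\qquad \bar b_i=\max_{2^i\le\ell<2^{i+1}}b_\ell .
\]
For $\ell\ge1$ we have $b_\ell=\sqrt2\,t_{\ell-1}^{-q}\omega_\phi(t_{\ell-1})$. So $(b_\ell)$ is bounded, and it tends to $0$ if $\omega_\phi(t)=o(t^q)$. Also, $\log_2\log_2(1/t_{\ell-1})=i+O(1)$ when $i$ is large and $2^i\le\ell<2^{i+1}$. Hence \eqref{as:phi} implies $\sum_i\bar b_i^r<\infty$.

Finally, let
\[
 F=\Td\phi(X_0),\qquad F_\ell=\Td\phi_\ell(X_0).
\]
Lemmas~\ref{lem:poincare} and~\ref{lem:L4} and the bounds \eqref{e:blocks} give, for $1\le m\le d$,
\begin{equation}\label{e:basic}
 \|F_\ell\|_4\lesssim a_\ell,\qquad
 \bigl\|(U^jF_\ell)[\,|\xi\cap A|\ge m\,]\bigr\|_2\lesssim a_\ell\Bigl(\frac{\|\psi_j\1_A\|_{L^2}}{t_\ell}\Bigr)^m .
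\end{equation}
In particular, $F=\sum_\ell F_\ell$ in $L^4(\Omega)$.

\section{Variance estimates}\label{sec:var}

Let $\Gamma_0$ be the set of nonempty $\xi\in\Gamma$ with $\min\xi\in[0,1)$. For centred $G$ and $G'$, define $G^\sharp(\xi)=\sum_{j\in\ZZ}|\widehat G(\xi-j)|$ and
\[
 Q(G,G')=\int_{\Gamma_0}G^\sharp G'^\sharp\,d\lambda,\qquad \tn G=Q(G,G)^{1/2}.
\]
The integer translates of $\Gamma_0$ partition $\Gamma\setminus\{\varnothing\}$, so
\begin{equation}\label{e:Q}
 Q(G,G')=\sum_{j\in\ZZ}\int_\Gamma|\widehat G(\xi)|\,|\widehat{G'}(\xi-j)|\,d\lambda .
\end{equation}
We have $Q(G,G')\le\tn G\,\tn{G'}$ and $\tn{G[\mathcal A]}\le\tn G$. The form $Q$ is subadditive in each argument, and $\tn\cdot$ satisfies the triangle inequality; both statements extend to series converging in $L^2(\Omega)$. By \eqref{e:Q}, for every finite $J\subset\ZZ$,
\begin{equation}\label{e:cov}
 \sum_{j\in\ZZ}|\E[G\,U^jG]|\le\tn G^2,\qquad \Bigl\|\sum_{j\in J}U^jG\Bigr\|_2\le|J|^{1/2}\tn G .
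\end{equation}

The goal of this section is the following bound.

\begin{thm}\label{thm:variance}
Uniformly in $L\in\NN\cup\{\infty\}$,
\[
 \tn{\textstyle\sum_{\ell\le L}F_\ell}\lesssim b_0+\Bigl(\sum_{i:\,2^i\le L}\bar b_i^r\Bigr)^{1/r}.
\]
\end{thm}

\subsection{Localisation and almost orthogonality}

The first lemma is a multiscale form of the counting argument in \cite[Lemma~3.3]{KW}.

\begin{lem}\label{lem:count}
If $G=\Td G$, then for every integer $k\ge0$,
\[
 \tn G\lesssim2^{k/2}\|G\|_2+\sum_{k'\ge k}2^{k'/2}\bigl\|G[\,|\xi\setminus V_{k'}|\ge d\,]\bigr\|_2 .
\]
\end{lem}

\begin{proof}
Let $\mathcal E_k=\{\xi:|\xi|\ge d,\ |\xi\setminus V_k|<d\}$. Fix $\xi$ with $|\xi|\ge d$, and choose $d$ of its points. If $\xi-j\in\mathcal E_k$, then one of these points is within distance $2^k$ of $j$. This happens for at most $d(2^{k+1}+1)$ integers $j$. By the Cauchy--Schwarz inequality in $j$,
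\[
 \tn{G'[\mathcal E_k]}^2\le d(2^{k+1}+1)\|G'\|_2^2
\]
for every $G'$. The sets $\mathcal E_k$ increase to $\{|\xi|\ge d\}$, so
$G=G[\mathcal E_k]+\sum_{k'\ge k}G[\mathcal E_{k'+1}\setminus\mathcal E_{k'}]$. Apply the bound to each term, and note that $|\xi\setminus V_{k'}|\ge d$ on $\mathcal E_{k'+1}\setminus\mathcal E_{k'}$.
\end{proof}

\begin{lem}\label{lem:local}
For every $\ell\ge0$ and every real $s\ge0$,
\[
 \tn{F_\ell}\lesssim b_\ell,\qquad \tn{F_\ell-\Pi_{V_{\ell+s}}F_\ell}\lesssim b_\ell2^{-\kappa s}.
\]
\end{lem}

\begin{proof}
By \eqref{e:basic} with $m=d$,
\[
 2^{k'/2}\bigl\|F_\ell[\,|\xi\setminus V_{k'}|\ge d\,]\bigr\|_2\lesssim2^{k'/2}a_\ell(t_{k'}/t_\ell)^d=b_\ell2^{-d\kappa(k'-\ell)}.
\]
Lemma~\ref{lem:count} with $k=\ell$ gives the first estimate. Next, let
$G=F_\ell-\Pi_{V_{\ell+s}}F_\ell=F_\ell[\,|\xi\setminus V_{\ell+s}|\ge1\,]$. By \eqref{e:basic} with $m=1$, we have $\|G\|_2\lesssim a_\ell2^{-\beta s}$. Lemma~\ref{lem:count} with $k=\ell+\lceil s/d\rceil$ gives
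\[
 \tn G\lesssim b_\ell2^{s/(2d)-\beta s}+b_\ell2^{-\kappa s}\lesssim b_\ell2^{-\kappa s}.\qedhere
\]
\end{proof}

The next lemma is the source of the difference between $d=1$ and $d\ge2$.

\begin{lem}\label{lem:orth}
If $d\ge2$, then $Q(F_\ell,F_m)\lesssim b_\ell b_m2^{-\eps|\ell-m|}$ for all $\ell,m\ge0$.
\end{lem}

\begin{proof}
Let $m=\ell+s$ with $s\ge0$. Put
\[
 \theta=\frac1{4+16\beta},\qquad \rho=2^{\ell+\theta s},\qquad V=[-\rho,\rho],\qquad R=2^{m-2\theta s+1}\ge2\rho .
\]
Lemma~\ref{lem:local} gives $Q(F_\ell-\Pi_VF_\ell,F_m)\lesssim b_\ell b_m2^{-\kappa\theta s}$. By \eqref{e:Q},
\begin{equation}\label{e:orth}
 Q(\Pi_VF_\ell,F_m)\lesssim a_\ell\sum_{j\in\ZZ}\|\Pi_VU^jF_m\|_2 .
\end{equation}

At most $2\rho+1$ integer translates of a nonempty set lie in $V$. Therefore
\[
 \sum_j\|\Pi_VU^jF_m\|_2^2\le(2\rho+1)\|F_m\|_2^2 .
\]
By Cauchy--Schwarz, the terms with $|j|\le R$ contribute $\lesssim a_\ell a_m\sqrt{R\rho}\lesssim b_\ell b_m2^{-\theta s/2}$ to \eqref{e:orth}.

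For $|j|>R$ we have $\|\psi_j\1_V\|_{L^2}^2\lesssim\rho|j|^{-2\alpha}$. Since $d\ge2$, the transform of $\Pi_VU^jF_m$ is supported on $\{|\xi\cap V|\ge2\}$. So \eqref{e:basic} gives $\|\Pi_VU^jF_m\|_2\lesssim a_m\rho|j|^{-2\alpha}t_m^{-2}$. The terms with $|j|>R$ thus contribute
\[
 \lesssim a_\ell a_m\rho R^{-2\beta}t_m^{-2}\lesssim b_\ell b_m2^{-s/2+(1+4\beta)\theta s}=b_\ell b_m2^{-s/4}.\qedhere
\]
\end{proof}

\subsection{Sparsity of the contributing frequencies}

We now show that, for a given kernel, the bound $\tn{F_\ell}\lesssim b_\ell$ can be nearly attained for only a bounded number of $\ell$ in each range $[2^i,2^{i+1})$. We begin with the smoothing effect of many small jumps.

\begin{lem}\label{lem:smooth}
Let $A$ be a Borel set with $u=\|\psi\1_A\|_{L^2}>0$, and let $h=\sup_A|\psi|$. For $\ell\ge1$,
\[
 \|\Pi_{A^c}F_\ell\|_2\lesssim a_\ell\Bigl(\frac{t_\ell}u+\frac{hu^2}{t_\ell^3}\Bigr).
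\]
\end{lem}

\begin{proof}
For $s\in[0,1]$, let $N_s$ be the infinitely divisible random variable with
\[
 \E e^{\ii\zeta N_s}=\exp\Bigl(s\int_A(e^{\ii\zeta\psi}-1-\ii\zeta\psi)\,dy-\frac{1-s}2u^2\zeta^2\Bigr).
\]
Then $N_0$ is Gaussian with variance $u^2\lesssim1$, and $N_1$ has the law of $I_1(\psi\1_A)$. The exponential moments of $N_s$ are bounded uniformly in $s$ and $A$. Gaussian integration by parts and \eqref{e:blocks} give
\[
 |\E\phi_\ell(x+N_0)|=u^{-2}\bigl|\E[N_0\,g_\ell(x+N_0)]\bigr|\lesssim a_\ell t_\ell u^{-1}e^{M|x|}.
\]
Next, for $f=\phi_\ell(x+\cdot)$,
\[
 \frac d{ds}\E f(N_s)=\E\int_A\Bigl(f(N_s+\psi(y))-f(N_s)-\psi(y)f'(N_s)-\tfrac12\psi(y)^2f''(N_s)\Bigr)dy .
\]
For Schwartz functions this identity follows by Fourier inversion. Its integrated form extends to $f$ by a cutoff, because the derivatives of $f$ grow at most exponentially. By Taylor's formula and \eqref{e:blocks}, the right side is $\lesssim a_\ell t_\ell^{-3}hu^2e^{M|x|}$ in absolute value. Hence
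\[
 |\E\phi_\ell(x+N_1)|\lesssim a_\ell\bigl(t_\ell u^{-1}+hu^2t_\ell^{-3}\bigr)e^{M|x|}.
\]
Substituting $x=I_1(\psi\1_{A^c})$ bounds $\|\Pi_{A^c}\phi_\ell(X_0)\|_2$. The lemma follows because $\Td$ is a contraction that commutes with $\Pi_{A^c}$.
\end{proof}

\begin{prop}\label{prop:sparse}
There are numbers $w_\ell\ge0$, $\ell\ge1$, such that
\[
 \tn{F_\ell}\lesssim w_\ell b_\ell,\qquad \sup_{i\ge0}\sum_{2^i\le\ell<2^{i+1}}w_\ell\lesssim1 .
\]
\end{prop}

\begin{proof}
For an integer $k\ge1$, consider the window of integers $\ell$ with
\begin{equation}\label{e:window}
 0\le\ell-k\le\frac k{12\beta}.
\end{equation}
Each range $[2^i,2^{i+1})$ is covered by a bounded number of windows. So it suffices to find, for each $k$, an index $m\in\NN\cup\{\infty\}$ such that
\begin{equation}\label{e:sparse}
 \tn{F_\ell}\lesssim b_\ell\bigl(2^{-(\ell-k)/2}+2^{-\eps|\ell-m|}\bigr)
\end{equation}
throughout the window.

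Let $m$ be the smallest integer larger than $k$ with
\[
 \|\psi\1_{V_m\setminus V_k}\|_{L^2}\ge t_m .
\]
If there is no such integer, then $\psi=0$ almost everywhere outside $V_k$. In that case Lemma~\ref{lem:count} gives $\tn{F_\ell}\lesssim2^{k/2}a_\ell$, which is \eqref{e:sparse} with $m=\infty$. So assume that $m<\infty$. By minimality,
\begin{equation}\label{e:minimal}
 \|\psi\1_{V_k^c}\|_{L^2}\le\|\psi\1_{V_{m-1}\setminus V_k}\|_{L^2}+\|\psi\1_{V_{m-1}^c}\|_{L^2}\lesssim t_m .
\end{equation}

\emph{Case 1: $\ell\le m$.} By \eqref{e:minimal}, we have $\|\psi\1_{V_{k'}^c}\|_{L^2}\lesssim\min\{t_m,t_{k'}\}$ for $k'\ge k$. Lemma~\ref{lem:count}, \eqref{e:basic} and $d\beta>\frac12$ give
\[
 \tn{F_\ell}\lesssim2^{k/2}a_\ell+a_\ell\sum_{k'\ge k}2^{k'/2}\Bigl(\frac{\min\{t_m,t_{k'}\}}{t_\ell}\Bigr)^d
 \lesssim b_\ell\bigl(2^{-(\ell-k)/2}+2^{-d\kappa(m-\ell)}\bigr).
\]

\emph{Case 2: $\ell=m+s$ with $s>0$.} Apply Lemma~\ref{lem:smooth} to $A=V_m\setminus V_k$. Here $t_m\le u\lesssim t_k$ and $h\lesssim2^{-\alpha k}=2^{-k/2}t_k$. By \eqref{e:window} and $s\le\ell-k$,
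\[
 hu^2t_\ell^{-3}\lesssim2^{-k/2+3\beta(\ell-k)}\le2^{-3\beta(\ell-k)}\le2^{-\beta s}.
\]
Since also $t_\ell/u\le2^{-\beta s}$, we obtain
\begin{equation}\label{e:avoid}
 \bigl\|F_\ell[\,\xi\cap A=\varnothing\,]\bigr\|_2\lesssim a_\ell2^{-\beta s}.
\end{equation}
Put $R=2^{\ell+1-s/(4\alpha)}\ge2^{m+1}$. For $|j|>R$,
\[
 \|\psi_j\1_A\|_{L^2}\lesssim2^{m/2}R^{-\alpha}\lesssim t_\ell2^{-s/4},
\]
so \eqref{e:basic} gives
\begin{equation}\label{e:meet}
 \bigl\|(U^jF_\ell)[\,\xi\cap A\ne\varnothing\,]\bigr\|_2\lesssim a_\ell2^{-s/4}.
\end{equation}
Let $c_j=\int_\Gamma|\widehat F_\ell(\xi)||\widehat F_\ell(\xi-j)|\,d\lambda$. We always have $c_j\lesssim a_\ell^2$. For $|j|>R$, split the integral according to whether $\xi$ meets $A$. By \eqref{e:avoid}, \eqref{e:meet} and Cauchy--Schwarz,
\[
 c_j\lesssim a_\ell^22^{-2\theta s},\qquad\text{where }2\theta=\min\{\beta,\tfrac14\}.
\]
Now let $G=\Pi_{V_{\ell+\theta s}}F_\ell$. The transforms of $G$ and $U^jG$ have disjoint supports when $|j|>2^{\ell+\theta s+1}$. Thus \eqref{e:Q} yields
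\[
 \tn G^2\le\sum_{|j|\le2^{\ell+\theta s+1}}c_j\lesssim a_\ell^2\bigl(R+2^{\ell-\theta s}\bigr)\lesssim b_\ell^2\bigl(2^{-s/(4\alpha)}+2^{-\theta s}\bigr).
\]
Finally, $\tn{F_\ell-G}\lesssim b_\ell2^{-\kappa\theta s}$ by Lemma~\ref{lem:local}. This proves \eqref{e:sparse}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:variance}}

\begin{proof}[Proof of Theorem~\ref{thm:variance}]
Set $w_0=1$. For $d=1$, the triangle inequality gives
$\tn{\sum_{\ell\le L}F_\ell}\lesssim\sum_{\ell\le L}w_\ell b_\ell$.

For $d\ge2$, Proposition~\ref{prop:sparse} gives $Q(F_\ell,F_m)\lesssim w_\ell w_mb_\ell b_m$. Taking the geometric mean with the bound of Lemma~\ref{lem:orth}, we get
\[
 \tn{\textstyle\sum_{\ell\le L}F_\ell}^2\lesssim\displaystyle\sum_{\ell,m\le L}\sqrt{w_\ell}\,b_\ell\,\sqrt{w_m}\,b_m\,2^{-\eps|\ell-m|/2}\lesssim\sum_{\ell\le L}w_\ell b_\ell^2 .
\]
In both cases we conclude with $\sum_{2^i\le\ell<2^{i+1}}w_\ell b_\ell^r\lesssim\bar b_i^r$.
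\end{proof}

\begin{cor}\label{cor:variance}
If $\omega_\phi(t)=O(t^q)$, then $\mu_n=O((\log\log n)^{1/r})$. If \eqref{as:phi} holds, then $\sum_j\E[F\,U^jF]$ converges absolutely, and $\mu_n^2$ tends to its sum.
\end{cor}

\begin{proof}
Take $L=[\log_2n]$. By \eqref{e:cov} and \eqref{e:basic},
\[
 \mu_n\lesssim\tn{\textstyle\sum_{\ell\le L}F_\ell}+\sqrt n\displaystyle\sum_{\ell>L}2^{-\ell/2}b_\ell .
\]
The second term is bounded, and the first is $O((\log L)^{1/r})$ by Theorem~\ref{thm:variance}.

Under \eqref{as:phi}, the same theorem with $L=\infty$ gives $\tn F<\infty$. Now use \eqref{e:cov} and the identity $\mu_n^2=\sum_{|j|<n}(1-|j|/n)\E[F\,U^jF]$.
\end{proof}

\section{Tightness and convergence}\label{sec:conv}

Write $S_n=\sum_{j=0}^{n-1}U^jF$, so that $\Td Y_n(t)=n^{-1/2}S_{[nt]}$. This section proves the following theorem.

\begin{thm}\label{thm:convergence}
Suppose that $\omega_\phi(t)=O(t^q)$, and let $n\to\infty$ along some sequence.
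\begin{enumerate}
\item[(a)] If $\mu_n\to\infty$, then $\mu_n^{-1}\Td Y_n$ converges in law to $B$ in $\mathbf D([0,1])$.
\item[(b)] If $\omega_\phi(t)=o(t^q)$ and $\mu_n\to\mu<\infty$, then $\Td Y_n$ converges in law to $\mu B$ in $\mathbf D([0,1])$.
\end{enumerate}
The same statements hold for $\Td Z_n$ in $\mathbf C([0,1])$.
\end{thm}

\subsection{Approximation by independent blocks}

For integers $i,k\ge0$, define
\[
 \zeta_{i,k}=U^{k2^i}\,\Pi_{[0,2^i)}S_{2^i}.
\]
For fixed $i$, these variables are centred, independent and identically distributed, since they depend on the restrictions of $\eta$ to disjoint intervals.

\begin{lem}\label{lem:boundary}
There is $p\in(2,4)$ such that
\[
 e_i:=2^{-i/2}\|S_{2^i}-\zeta_{i,0}\|_p\lesssim\sum_{\ell\ge0}b_\ell2^{-\eps|\ell-i|}.
\]
In particular, $(e_i)$ is bounded, and it tends to $0$ if $\omega_\phi(t)=o(t^q)$.
\end{lem}

\begin{proof}
Put $n=2^i$ and $R_\ell=(1-\Pi_{[0,n)})\sum_{j=0}^{n-1}U^jF_\ell$, so that $S_n-\zeta_{i,0}=\sum_\ell R_\ell$. By \eqref{e:basic},
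\begin{equation}\label{e:R4}
 \|R_\ell\|_4\lesssim na_\ell=\sqrt n\,b_\ell2^{(i-\ell)/2}.
\end{equation}
This is enough when $\ell\ge i$.

Suppose that $\ell=i-s$ with $s>0$. Let $\rho=2^{\ell+s/2}=n2^{-s/2}$ and $G=\Pi_{[-\rho,\rho]}F_\ell$. The variable $U^jG$ depends only on $\eta|_{[0,n)}$ for all but $O(\rho)$ integers $j\in[0,n)$. By \eqref{e:cov} and Lemma~\ref{lem:local},
\begin{equation}\label{e:R2}
 \|R_\ell\|_2\lesssim\sqrt n\,\tn{F_\ell-G}+\sqrt\rho\,\tn G\lesssim\sqrt n\,b_\ell\bigl(2^{-\kappa s/2}+2^{-s/4}\bigr).
\end{equation}
Choose $\tau\in(0,1)$ with $\tau/2<(1-\tau)\min\{\kappa/2,1/4\}$, and let $\frac1p=\frac{1-\tau}2+\frac\tau4$. H\"older's inequality, \eqref{e:R4} and \eqref{e:R2} give $\|R_\ell\|_p\lesssim\sqrt n\,b_\ell2^{-\eps s}$. Summing over $\ell$ proves the lemma.
\end{proof}

We keep this value of $p$. By the triangle inequality, for every integer $L\ge1$,
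\begin{equation}\label{e:coupling}
 \Bigl\|\max_{k\le L}\Bigl|S_{k2^i}-\sum_{k'<k}\zeta_{i,k'}\Bigr|\Bigr\|_p\le L2^{i/2}e_i .
\end{equation}

\subsection{Tightness}\label{sec:tight}

Put $\sigma_i=\mu_{2^i}$ and $\nu_i=2^{-i/2}\|S_{2^i}\|_p$.

\begin{prop}\label{prop:max}
Uniformly in $i\ge0$,
\begin{equation}\label{e:max}
 \Bigl\|\max_{k\le2^i}|S_k|\Bigr\|_p\lesssim2^{i/2}(1+\sigma_i).
\end{equation}
If $\sup_n\mu_n<\infty$, then $(\Td Y_n)_{n\ge1}$ is tight in $\mathbf D([0,1])$.
\end{prop}

\begin{proof}
We have $|2^{-i/2}\|\zeta_{i,0}\|_2-\sigma_i|\le e_i$. Together with \eqref{e:coupling} for $L=2$ and the independence of the blocks, this gives
\begin{equation}\label{e:slow}
 |\sigma_{i+1}-\sigma_i|\le(1+\sqrt2)e_i\lesssim1 .
\end{equation}
Rosenthal's inequality \cite{Ros} states that
\[
 \Bigl\|\sum_{k<L}\zeta_{i,k}\Bigr\|_p\le C_p\bigl(L^{1/2}\|\zeta_{i,0}\|_2+L^{1/p}\|\zeta_{i,0}\|_p\bigr).
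\]
Conditional expectations are contractions, so \eqref{e:coupling} with $L=2^K$ yields
\[
 \nu_{i+K}\le C_p\sigma_i+C_p2^{-K(1/2-1/p)}\nu_i+2^{K/2}e_i .
\]
Fix $K$ so large that the coefficient of $\nu_i$ is at most $\frac12$. Iterating and using \eqref{e:slow}, we find
\[
 \nu_i\lesssim\max_{h<K}\nu_h+\sum_{1\le a\le i/K}2^{-a}(1+\sigma_{i-aK})\lesssim1+\sigma_i .
\]

Every interval $[0,k)$ with $k\le2^i$ is a disjoint union of dyadic intervals of distinct lengths. Hence
\[
 \max_{k\le2^i}|S_k|\le\sum_{h=0}^i\ \max_{0\le a<2^{i-h}}|U^{a2^h}S_{2^h}|.
\]
By \eqref{e:slow}, the $L^p$ norm of the right side is at most
\[
 \sum_{h=0}^i2^{(i-h)/p}2^{h/2}\nu_h\lesssim2^{i/2}\sum_{h=0}^i2^{-(i-h)(1/2-1/p)}(1+\sigma_i+i-h).
\]
This proves \eqref{e:max}.

If $(\mu_n)$ is bounded, then \eqref{e:max} gives $\|S_k\|_p\lesssim\sqrt k$. By stationarity,
\[
 \|\Td Y_n(t)-\Td Y_n(s)\|_p\lesssim\Bigl(\frac{[nt]-[ns]}n\Bigr)^{1/2},\qquad s<t .
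\]
Such a bound with $p>2$ implies tightness \cite[Lemma~3.1]{NN}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convergence}}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Put $c_n=\mu_n$ in case (a) and $c_n=1$ in case (b). In both cases $1+\mu_n\lesssim c_n$ for large $n$. Choose $i=i(n)\to\infty$ so that $L=[n/2^i]$ tends to infinity slowly enough that
\[
 L^{1/2}e_i=o(c_n).
\]
This is possible by Lemma~\ref{lem:boundary}: in case (a) the sequence $(e_i)$ is bounded and $c_n\to\infty$, while in case (b) we have $e_i\to0$. Define
\[
 W_n(t)=\frac1{\sqrt n}\sum_{k<[nt/2^i]}\zeta_{i,k}.
\]
We control the complete blocks by \eqref{e:coupling}. We control the incomplete block, which has at most $L+1$ possible positions, by \eqref{e:max}. This gives
\begin{equation}\label{e:approx}
 \Bigl\|\sup_{t\le1}|\Td Y_n(t)-W_n(t)|\Bigr\|_p\lesssim L^{1/2}e_i+L^{1/p-1/2}(1+\sigma_i)=o(c_n)+o(\sigma_i).
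\end{equation}
Since $L2^i/n\to1$, we have $\|W_n(1)\|_2=(1+o(1))\sigma_i+O(e_i)$. Taking $t=1$ in \eqref{e:approx}, we obtain $|\mu_n-\sigma_i|=o(c_n)+o(\sigma_i)$. It follows that $\sigma_i=\mu_n+o(c_n)$, and that the right side of \eqref{e:approx} is $o(c_n)$.

For each $n$, the variables $2^{-i/2}c_n^{-1}\zeta_{i,k}$ are centred, independent and identically distributed. They are bounded in $L^p$ uniformly in $n$, by \eqref{e:max}. Their variance tends to $1$ in case (a) and to $\mu^2$ in case (b). The invariance principle for row-wise independent triangular arrays under Lyapunov's condition \cite{Pro} shows that $W_n/c_n$ converges in law to $B$ or to $\mu B$, respectively. If $\mu=0$, Doob's inequality gives this directly. By \eqref{e:approx}, the process $c_n^{-1}\Td Y_n$ has the same limit.

Finally,
\[
 \Bigl\|\sup_{t\le1}|\Td Z_n(t)-\Td Y_n(t)|\Bigr\|_4\le n^{-1/2}(n+1)^{1/4}\|F\|_4\longrightarrow0 .
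\]
On continuous paths the Skorohod topology agrees with the uniform topology, so the statements for $\Td Z_n$ follow.
\end{proof}

\section{Sharpness of the regularity condition}\label{sec:sharp}

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:example}

We adapt the construction of \cite[Section~5]{KW}. The scales and amplitudes are now chosen from $\omega$, and the phase is chosen so that the $d$-th chaos is nonnegative. For $d=1$, this makes the scales add linearly.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The function $\min\{\omega(t),t^q\}$ is a modulus, and replacing $\omega$ by it turns $\Lambda_i$ into $\min\{\Lambda_i,1\}$. So we may assume that $\omega(t)\le t^q$.

\emph{Step 1: choice of scales.} Since $\omega$ is nondecreasing, there are integers $n_i\in[2^i,2^{i+1}]$ such that, with $s_i=2^{-n_i}$,
\[
 2^{-q}\Lambda_i(\omega)\le c_i:=s_i^{-q}\omega(s_i)\le1 .
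\]
Fix an integer $K$ with $2^{K-1}\ge q+2$. Choose a residue class modulo $K$ on which $\sum c_i^r=\infty$. Remove from it all $i<i_0$, for a large constant $i_0$, and all $i$ with $c_i<i^{-2}$. The remaining set $\mathcal I$ satisfies
\[
 \sum_{i\in\mathcal I}c_i^r=\infty,\qquad n_{i'}\ge(q+2)n_i\quad\text{for }i<i'\text{ in }\mathcal I .
\]
Below, all indices $i$ and $k$ belong to $\mathcal I$. Put $h_i=2^{\lceil qn_i\rceil}$ and $J_i=[h_i^2,2h_i^2)$, and define
\[
 \psi=\sum_i\frac{s_i}{h_i}\1_{J_i},\qquad \phi(x)=\sum_i\omega(s_i)\cos\Bigl(\frac{2\pi x}{s_i}-\frac{\pi d}2\Bigr).
\]
For large $i_0$, the intervals $J_i$ are disjoint. Since $h_i\asymp s_i^{-q}$, we have $s_i/h_i\asymp h_i^{-2\alpha}$. So $\psi$ is a kernel.

The function $\phi$ is bounded and continuous, and
\[
 \omega_\phi(t)\lesssim\sum_{s_i\le t}\omega(s_i)+t^d\sum_{s_i>t}s_i^{-d}\omega(s_i).
\]
Recall that $i^{-2}\le c_i\le1$ and $0<q<d$. So for large $i_0$, each step along $\mathcal I$ at least halves $\omega(s_i)$ and at least doubles $s_i^{-d}\omega(s_i)$. Each of the two sums is therefore at most twice its largest term. The two monotonicity properties of a modulus now give $\omega_\phi\lesssim\omega$.

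\emph{Step 2: the $d$-th chaos.} Fix $i$. Let $G=e^{2\pi\ii X_0/s_i}$ and $\vartheta_k=2\pi s_k/(h_ks_i)$. By \eqref{e:laplace} and the definition of $D_\xi$,
\[
 \E G=\exp\sum_kh_k^2\bigl(e^{\ii\vartheta_k}-1-\ii\vartheta_k\bigr),\qquad
 \widehat G(\xi)=\E G\prod_{x\in\xi}\bigl(e^{2\pi\ii\psi(x)/s_i}-1\bigr).
\]
For $k<i$ we have $n_i\ge n_k+\lceil qn_k\rceil$, so $\vartheta_k\in2\pi\ZZ$. These $k$ do not affect $\E G$. For $k\ge i$ we have $0<\vartheta_k\le2\pi/h_i$, and $\sum_{k\ge i}h_k^2\vartheta_k^2\le8\pi^2$. Using $1-\cos\vartheta\le\vartheta^2/2$ and $|\sin\vartheta-\vartheta|\le\vartheta^3/6$, we obtain
\[
 |\E G|\ge e^{-4\pi^2},\qquad \arg\E G=O(h_i^{-1}).
\]

Let $|\xi|=d$. Then $\widehat G(\xi)=0$ unless $\xi\subset\bigcup_{k\ge i}J_k$. In that case, the identity $-\ii(e^{\ii\vartheta}-1)=2e^{\ii\vartheta/2}\sin(\vartheta/2)$ shows that $(-\ii)^d\widehat G(\xi)$ has argument $O(h_i^{-1})$. For large $i_0$, its real part is therefore nonnegative. If $\xi\subset J_i$, this real part is $\gtrsim h_i^{-d}$.

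The $i$-th term of $\phi(X_0)$ is $\omega(s_i)\operatorname{Re}((-\ii)^dG)$, and $\omega(s_i)\ge c_i/h_i$. Summing over $i$, we see that $F=\Td\phi(X_0)$ satisfies
\begin{equation}\label{e:positive}
 \widehat F(\xi)\gtrsim\sum_ic_ih_i^{-d-1}\1_{\{\xi\subset J_i\}},\qquad|\xi|=d .
\end{equation}

\emph{Step 3: the variance.} Let $\mathcal I_n=\{i\in\mathcal I:4h_i^2\le n\}$. Keep only the $d$-th chaos of $S_n$, use \eqref{e:positive}, and discard the nonnegative cross terms between different $i$. This gives
\[
 \mu_n^2\gtrsim\frac1n\sum_{i\in\mathcal I_n}c_i^2h_i^{-2d-2}\sum_{j,j'=0}^{n-1}\bigl(h_i^2-|j-j'|\bigr)_+^d\gtrsim\sum_{i\in\mathcal I_n}c_i^2 .
\]
For $d=1$ we can do better. If $x\in[n/2,n]$ and $i\in\mathcal I_n$, then exactly $h_i^2$ integers $j\in[0,n)$ satisfy $x-j\in J_i$. By \eqref{e:positive}, we have $\widehat{S_n}(\{x\})\gtrsim\sum_{i\in\mathcal I_n}c_i$ for these $x$, and so $\mu_n\gtrsim\sum_{i\in\mathcal I_n}c_i$. Hence, for every $d$,
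\begin{equation}\label{e:lower}
 \mu_n^r\gtrsim\sum_{i\in\mathcal I_n}c_i^r\longrightarrow\infty .
\end{equation}
Since $\omega_\phi(t)=O(t^q)$, Theorem~\ref{thm:convergence}(a) shows that $\mu_n^{-1}\Td Y_n(1)$ converges to a standard Gaussian variable. So $(\Td Y_n(1))_{n\ge1}$ is not tight.
\end{proof}

For $\omega(t)=t^q$ we have $c_i=1$, the set $\mathcal I$ is an arithmetic progression, and $\log h_i\asymp2^i$. Then \eqref{e:lower} gives $\mu_n\gtrsim(\log\log n)^{1/r}$ for large $n$. This is the lower bound in Theorem~\ref{thm:critical}(i).

\subsection{Proof of Theorem~\ref{thm:individual}}

Baire's theorem gives a variance bound that is uniform near some kernel. We then place a small bump far from the origin to test $\phi$ at a small scale, and we remove the effect of the original kernel by analytic continuation.

\begin{proof}[Proof of Theorem~\ref{thm:individual}]
Let $\phi$ be supported in $[-x_0,x_0]$.

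\emph{Step 1: a uniform bound.} Let $\mathcal K_0$ be the set of compactly supported step functions that have integral zero and satisfy \eqref{as:psi} with $C_\psi=2^\alpha(x_0+2)$. Let $\mathcal K$ be its closure in $L^2(\RR)$. This is a complete metric space, and each of its elements agrees almost everywhere with a kernel.

As $\phi$ is bounded and continuous, $\psi\mapsto\Td Y_n(1)$ is continuous from $\mathcal K$ to $L^2(\Omega)$. So the sets
\[
 \bigl\{\psi\in\mathcal K:\ \sup_n\PP(|\Td Y_n(1)|>k)\le\tfrac12\bigr\},\qquad k\in\NN^+,
\]
are closed. By hypothesis they cover $\mathcal K$. Hence one of them contains a nonempty open subset $\mathcal O$ of $\mathcal K$.

For $\psi\in\mathcal O\cap\mathcal K_0$, put $F=\Td\phi(X_0)$. The sequence $(U^jF)$ has finite dependence range and finite fourth moments. By the central limit theorem for such sequences \cite{HR}, $\Td Y_n(1)$ has a centred Gaussian limit with variance $\sum_j\E[F\,U^jF]$. The definition of $\mathcal O$ bounds this variance. Thus
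\begin{equation}\label{e:baire}
 \int_{\Gamma_0}\Bigl|\sum_{j\in\ZZ}\widehat F(\xi-j)\Bigr|^2d\lambda=\sum_{j\in\ZZ}\E[F\,U^jF]\lesssim1,\qquad\psi\in\mathcal O\cap\mathcal K_0 .
\end{equation}

\emph{Step 2: a family of perturbations.} Fix $\psi^0\in\mathcal O\cap\mathcal K_0$ and $\rho>1$ such that $\psi^0$ is supported in $[-\rho,\rho)$. Divide $[-\rho,\rho)$ into finitely many intervals on which $\psi^0$ is constant, with $0$ and $1$ among the endpoints. Let $\sigma$ be the image under $\psi^0$ of Lebesgue measure on $[-\rho,\rho)$.

Let $\theta>0$ be small, and take
\begin{equation}\label{e:rectangle}
 z\in[\theta,2\theta],\qquad w\in[0,\theta/2],\qquad|y|\le x_0+1 .
\end{equation}
Let $y'=x_0+2$ if $y\ge0$, and $y'=-(x_0+2)$ otherwise. Modify $\psi^0$ in three ways.
\begin{itemize}
\item Replace it by $0$ on the last proportion $z$ of each interval. This frees a subset of $[0,1]$ of measure $z$.
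\item Within that subset, give it the values $y$ and $-y'$ on disjoint finite unions of intervals, of measures $w$ and $wy/y'$ respectively.
\item For a large integer $R$, add
\[
 \psi^R=h\bigl(\1_{[4R,8R)}-4\cdot\1_{[12R,13R)}\bigr),\qquad h=\tfrac14(14R)^{-\alpha}.
\]
\end{itemize}
The resulting function $\psi$ lies in $\mathcal K_0$. We fix $\theta$ so small that it lies in $\mathcal O$ for all choices \eqref{e:rectangle} and all large $R$.

The part of $\psi$ in $[-\rho,\rho)$ has integral zero. So $X_0$ is the sum of $I_1(\psi^R)$ and an independent variable with the compound Poisson law
\[
 \pi_{z,w}=e^{-\nu(\RR)}\sum_{k\ge0}\frac{\nu^{*k}}{k!},\qquad \nu=(1-z)\sigma+w\Bigl(\delta_y+\frac y{y'}\delta_{-y'}\Bigr).
\]
Put $m=d+1$ and
\[
 \Phi_R(x)=\E\,\nabla_h^m\phi\bigl(x+I_1(\psi^R)\bigr),\qquad H_{R,y}(z,w)=\int\Phi_R\,d\pi_{z,w}.
\]

Consider those $\xi\in\Gamma_0$ with $|\xi|=m$ and diameter in $(R,2R]$. They form a set of $\lambda$-measure $\gtrsim R^{m-1}$. The value $\widehat F(\xi-j)$ vanishes unless
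\[
 \xi-j\subset[-\rho,\rho)\cup[4R,8R)\cup[12R,13R).
\]
For $R\ge2\rho$, the gaps between these intervals exceed $2R$, and only the middle interval is longer than $R$. So the inclusion forces $\xi-j\subset[4R,8R)$. This holds for at least $R$ integers $j$, and for each of them
$\widehat F(\xi-j)=\E\nabla_h^m\phi(X_0)=H_{R,y}(z,w)$. By \eqref{e:baire},
\begin{equation}\label{e:Hsmall}
 |H_{R,y}(z,w)|\lesssim R^{-(m+1)/2}
\end{equation}
uniformly on the set \eqref{e:rectangle}.

\emph{Step 3: analytic continuation.} We claim that
\begin{equation}\label{e:Phi}
 \|\Phi_R\|_{L^\infty}\lesssim R^{-(m+1)/2}.
\end{equation}
Suppose instead that $R^{(m+1)/2}\|\Phi_R\|_{L^\infty}\to\infty$ along a sequence.

Put $t=h\sqrt R\asymp R^{-\beta}$. By \eqref{e:laplace}, the variables $I_1(\psi^R)/t$ have uniformly bounded exponential moments. Since $\phi$ is supported in $[-x_0,x_0]$, it follows that $\sup_{|x|\ge x_0+1}|\Phi_R(x)|$ decays faster than any power of $R$. So along our sequence $|\Phi_R|$ eventually attains its maximum at a point $y_R$ with $|y_R|\le x_0+1$.

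The formula for $\pi_{z,w}$ extends to all complex $z$ and $w$. It shows that the functions $H_{R,y_R}/\|\Phi_R\|_{L^\infty}$ are entire and locally uniformly bounded on $\mathbb C^2$. By \eqref{e:Hsmall}, they tend to zero on the real rectangle $[\theta,2\theta]\times[0,\theta/2]$. By Montel's theorem and the identity theorem, they tend to zero locally uniformly on $\mathbb C^2$, together with their derivatives. Now
\begin{align*}
 H_{R,y}(1,0)&=\Phi_R(0),\\
 \partial_wH_{R,y}(1,0)&=\Phi_R(y)+\frac y{y'}\Phi_R(-y')-\Bigl(1+\frac y{y'}\Bigr)\Phi_R(0).
\end{align*}
Since $|y'|=x_0+2$, the term $\Phi_R(-y')$ is also $o(\|\Phi_R\|_{L^\infty})$. We conclude that $\Phi_R(y_R)=o(\|\Phi_R\|_{L^\infty})$, a contradiction. This proves \eqref{e:Phi}.

\emph{Step 4: regularity.} Let $\mathcal Ff(\zeta)=\int e^{-\ii\zeta x}f(x)\,dx$. Then
$\mathcal F\Phi_R(\zeta)=R^{-m/2}\,\mathfrak m_R(t\zeta)\,\mathcal F\phi(\zeta)$, where
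\[
 \mathfrak m_R(\zeta)=\bigl(\sqrt R\,(e^{\ii\zeta/\sqrt R}-1)\bigr)^m\,\E e^{\ii\zeta I_1(\psi^R)/t}.
\]
We have $\|\psi^R/t\|_{L^2}^2=20$ and $\|\psi^R/t\|_{L^\infty}\to0$. By \eqref{e:laplace}, $\mathfrak m_R(\zeta)\to(\ii\zeta)^me^{-10\zeta^2}$ locally uniformly on $\mathbb C$.

Let $\Delta_\ell\phi=\mathcal F^{-1}(\varphi(2^{-\ell}\cdot)\mathcal F\phi)$, with $\varphi\in C_c^\infty(\RR\setminus\{0\})$, be the usual Littlewood--Paley blocks. For large $\ell$, choose $R$ with $2^\ell t\in[1,2]$. The functions $\varphi(\zeta)/\mathfrak m_R(2^\ell t\zeta)$ have a fixed compact support and uniformly bounded derivatives. So their inverse Fourier transforms are bounded in $L^1(\RR)$. By \eqref{e:Phi},
\[
 \|\Delta_\ell\phi\|_{L^\infty}\lesssim R^{m/2}\|\Phi_R\|_{L^\infty}\lesssim R^{-1/2}\asymp2^{-q\ell}.
\]
The remaining low-frequency part of $\phi$ has bounded derivatives of every order. Bernstein's inequality and $0<q<d$ now give
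\[
 \omega_\phi(s)\lesssim\sum_{\ell\ge0}2^{-q\ell}\min\{1,2^\ell s\}^d\lesssim s^q,\qquad0<s\le1 .\qedhere
\]
\end{proof}

\end{document}
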